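# Bounds on Heavy-Quark Free Energies and Entropies in Non-Conformal Plasmas from AdS/CFT

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ewerz, Kaczmarek and Samberg found in three holographic models that five thermodynamic quantities of heavy quarks lie above their values in $\mathcal N=4$ supersymmetric Yang–Mills theory, and they suggested that these bounds are general. We treat the question analytically in five-dimensional Einstein–scalar gravity with an arbitrary potential, from infinite temperature down to the first spinodal point, if there is one. For a dilaton with positive source we prove that the entropy of a heavy quark obeys $S_Q>\frac{\sqrt\lambda}{2}+\frac{\sqrt\lambda}{18}(c_s^{-2}-3)>\frac{\sqrt\lambda}{2}$, where $c_s$ is the speed of sound. This strengthens the proposed bound, and it fails for every weaker coupling of the string to the scalar. We also prove that heavy-quark free energies decrease with temperature and, when minimal subtraction renders them finite, increase with the deformation. This establishes three more of the proposed bounds. The fifth, for the internal energy of a pair, is false. If the scalar does not couple to the string, all five fail.

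## 1 Introduction

The AdS/CFT correspondence describes an infinitely heavy quark in a strongly coupled gauge theory by a classical string ending on the boundary of anti-de Sitter space [1]. In a black-brane background, the action of the string gives the free energy of a single quark or of a quark–antiquark pair in a plasma [2]. The same quantities are measured in lattice QCD. There the free energy of a pair is independent of temperature at small distances and otherwise decreases with temperature, and the entropy of a single quark has a peak in the transition region [3]. Since no gravity dual of QCD is known, it is important to know which holographic results depend on the choice of model.

Ewerz, Kaczmarek and Samberg [4] addressed this question using a temperature-independent subtraction of the string action. They compared a soft-wall metric and two versions of an Einstein–scalar model with $\mathcal N=4$ supersymmetric Yang–Mills theory (SYM) at equal temperature $T$ and coupling $\lambda$. For the free energies $F$, entropies $S$ and internal energies $U$ they observed

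$$
F_{Q\bar Q}\ge F^{\rm SYM}_{Q\bar Q},\qquad U_{Q\bar Q}\ge U^{\rm SYM}_{Q\bar Q},\qquad F_Q\ge-\frac{\sqrt\lambda}{2}T,\qquad S_Q\ge\frac{\sqrt\lambda}{2},\qquad U_Q\ge0, \tag{1.1}
$$

and suggested that these inequalities hold in large classes of theories. None of their models is based on a fixed gravity action: the soft-wall metric solves no field equations, and in the other two the scalar potential changes with temperature. Heavy-quark entropies have been computed in many other individual models, for example in [5]. To our knowledge, none of the bounds (1.1) has been derived for a general potential.

The closest general result is due to Noronha [6, 7], who first linked $S_Q$ to the inverse squared speed of sound in Einstein–scalar gravity. His formula results from differentiating the string action with respect to its upper limit of integration. At fixed potential, however, the whole geometry changes with $T$. We will see that this change contributes already at first order in the deformation, and controlling it is the main difficulty.

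In the present work we allow an arbitrary potential and follow the black brane from $T=\infty$ for as long as its temperature keeps decreasing. If the scalar is the dilaton and its source is positive, we show that

$$
S_Q>\frac{\sqrt\lambda}{2}+\frac{\sqrt\lambda}{18}\left(\frac1{c_s^2}-3\right)>\frac{\sqrt\lambda}{2}. \tag{1.2}
$$

A soft equation of state therefore forces a large heavy-quark entropy. We further show that the entropy of a pair is positive at every separation. Whenever the subtraction of [4] suffices, the free energies grow monotonically with the source, which gives the bounds on $F_{Q\bar Q}$, $F_Q$ and $U_Q$. We also determine where (1.1) fails. The upper bound on the binding energy suggested in [4] is not treated here.

The paper is arranged as follows. Sec. 2 introduces the backgrounds and the string action. In sec. 3 we compute how the geometry responds to a change of the horizon data. We apply the result to a pair in sec. 4 and to a single quark in sec. 5. Sec. 6 contains the counterexamples, and sec. 7 our conclusions. Two appendices give the high-temperature expansion and the analysis of a family of slowly varying potentials.

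## 2 Strings in Einstein–scalar backgrounds

We set the AdS radius to one and consider the action [8]

$$
S=\frac1{16\pi G_{\rm N}}\int d^5x\sqrt{-g}\left(\mathcal R-\tfrac12(\partial\phi)^2-V(\phi)\right),\qquad V=-12+\tfrac12\Delta(\Delta-4)\phi^2+\dots, \tag{2.1}
$$

where $V$ is smooth and $2\le\Delta<4$. We write $\nu=4-\Delta$ and $\varphi=\phi/\sqrt6$. The metric is

$$
ds^2=\frac1{z^2}\left(-h\,dt^2+d\vec x^{\,2}+\frac{e^{-2\chi}}{h}\,dz^2\right). \tag{2.2}
$$

At the boundary $z\to0$ we require $h\to1$, $\chi\to0$ and $\varphi\simeq\Lambda z^\nu$, with an additional factor $\log(1/z)$ if $\Delta=2$. The source $\Lambda>0$ measures the deformation. The horizon is at $z=z_h$, and a subscript $h$ denotes horizon values. We set $y=z/z_h$, and a prime denotes a derivative with respect to $\rho=\log z$.

We use scale-invariant variables similar to those of [9],

$$
X=\varphi',\qquad v=\frac12\frac{d\log|V|}{d\varphi},\qquad q=\sqrt h,\qquad w=-\frac{4h}{h'},\qquad K=4-X^2+\frac4w. \tag{2.3}
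$$

The field equations, given in this gauge in [10], then read

$$
\chi'=X^2,\qquad h'=-4mz^4e^{-\chi},\qquad -V=3he^{2\chi}K,\qquad X'=K(X-v), \tag{2.4}
$$

with a constant $m>0$. They imply

$$
q'=-\frac{2q}{w},\qquad w'=-Kw,\qquad (wX)'=w'v. \tag{2.5}
$$

At the horizon $w$ vanishes, and regularity requires $X_h=v_h$. The temperature is

$$
\pi T=mz_h^3=\frac{|V_h|\,e^{-\chi_h}}{12\,z_h}=\frac1{z_h}\left(1+\int h\,de^\chi\right). \tag{2.6}
$$

The last form follows by integrating $mz_h^4=-\int e^\chi dh$ by parts. Radial integrals without limits run from the boundary to the horizon. The entropy density of the plasma is $s\propto z_h^{-3}$, and $c_s^2=d\log T/d\log s$ at fixed $\Lambda$.

Up to a rescaling of $z$, a regular solution is fixed by $\varphi_h$. Hence $Tz_h$ and $\Lambda z_h^\nu$ are functions of $\varphi_h$ alone. For small $\varphi_h$ the metric approaches AdS–Schwarzschild, $T\propto\varphi_h^{-1/\nu}$ at fixed source, and [10, 11]

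$$
\varphi\simeq\varphi_hP(y),\qquad P(y)=y^\nu\,{}_2F_1\!\left(\tfrac\nu4,\tfrac\nu4;1;1-y^4\right)>0. \tag{2.7}
$$

We define the *plasma branch* as the maximal interval $0<\varphi_h<\varphi_{\max}$ on which this family of solutions, with its near-boundary expansion, continues smoothly at fixed $\Lambda$ and has $dT/d\varphi_h<0$. If the theory has a first-order transition, this is the high-temperature phase down to its spinodal point. All our statements refer to this branch, and we impose no further condition on $V$.

Some signs follow at once. If $dV/d\varphi$ vanished at $\varphi_h$, the regular solution would have constant $\varphi$ and would violate the boundary condition. Hence $V<0$ and $v>0$ on $(0,\varphi_{\max})$. Next, the zeros of $\varphi(\rho)$ are simple, and along the branch they can enter neither through the horizon nor through the boundary. So $\varphi$ stays positive, as in (2.7). Integrating (2.5) outward from the horizon now gives

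$$
X=\frac1w\int_0^wv\,dw>0, \tag{2.8}
$$

and $\varphi$ increases monotonically from $0$ to $\varphi_h$.

The string propagates in the metric $e^{2\gamma\varphi}ds^2$ with $\gamma\ge0$. The value $\gamma=1$ gives the dilaton factor $e^{\sqrt{2/3}\,\phi}$ and corresponds to the string-frame model of [4]. The value $\gamma=0$ corresponds to their Einstein-frame model. With $\sqrt\lambda=1/\alpha'$, the Nambu–Goto action of a static string gives $F=\frac{\sqrt\lambda}{2\pi}\int d\mathcal E$, where

$$
d\mathcal E^2=f\,dx^2+d\ell^2,\qquad f=\frac{e^{4\gamma\varphi}h}{z^4},\qquad d\ell=\mu\,d\rho,\qquad \mu=\frac{e^\Theta}{z},\qquad \Theta=2\gamma\varphi-\chi. \tag{2.9}
$$

A single quark is a straight string ending on the horizon. A connected string with turning point $z_t$ has $f\,dx/d\mathcal E=\sqrt{f_t}$ and spans the distance

$$
L=2\int_0^{z_t}\frac{e^{-\chi}\,dz}{\sqrt{h\,(f/f_t-1)}}. \tag{2.10}
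$$

As in [4], $F_{Q\bar Q}$ denotes the free energy of a connected string. By the *equilibrium* free energy of the pair we mean the minimum over the connected strings and two straight ones. Entropies and internal energies are $S=-\partial F/\partial T$ at fixed $\Lambda$ and $L$, and $U=F+TS$.

With a cutoff at $z=\varepsilon$, the minimal subtraction of [4] removes $\sqrt\lambda/(2\pi\varepsilon)$ per endpoint. By (2.9) this leaves a finite result for $\Delta<3$ if $\gamma>0$, and for $\Delta<7/2$ if $\gamma=0$. We compare free and internal energies with SYM only in these ranges. The entropies will turn out to be finite for all $\Delta$.

## 3 Response of the black brane

Let $\partial$ denote the derivative with respect to $\varphi_h$ at fixed $z$ and $z_h$, and let $\Psi=\partial\varphi$. This variation changes the source, and at the boundary

$$
\Psi/X\to n\equiv\partial\log\Lambda/\nu .
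$$

We first express the variation of the metric through $\Psi$, and then derive inequalities for it.

The function $G=\log(he^{2\chi})$ obeys $G'=4+X^2-K$, and the third equation in (2.4) gives $\partial K=K(2v\Psi-\partial G)$. For $Z=\partial G-2X\Psi$ we therefore find

$$
Z'=-\partial K-2X'\Psi=KZ .
$$

Thus $wZ$ is constant. Since $Z$ is bounded at the horizon, it vanishes, and

$$
\partial G=2X\Psi,\qquad \partial K=-2X'\Psi. \tag{3.1}
$$

Differentiating the third equation in (2.4) with respect to $\rho$ gives $K'=-2XX'+4K/w$. The two derivatives of the scalar equation are then

$$
\Psi''=K\Psi'-R\Psi,\qquad X''=KX'-RX+\frac{4X'}{w},\qquad R=K\frac{dv}{d\varphi}+2X'(X-v). \tag{3.2}
$$

The potential drops out of the Wronskian $W=w(X\Psi'-X'\Psi)$, which satisfies

$$
W'=-4X'\Psi,\qquad W_h=0. \tag{3.3}
$$

We now introduce

$$
I=q\left(X\Psi+\tfrac12W\right),\qquad \omega=\frac{\Psi}{qX}. \tag{3.4}
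$$

From (2.5) and (3.3) we obtain

$$
I'=q'X\Psi,\qquad \left(\frac Iq\right)'=X\Psi'-X'\Psi,\qquad \omega'=\frac{2I}{wq^2X^2}. \tag{3.5}
$$

The first relation says $I=\int_0^qX\Psi\,dq$. Let $I_0$ be the boundary value of $I$. The second relation allows us to integrate $(\partial\chi)'=2X\Psi'$. Together with (3.1) this gives

$$
\partial\chi=X\Psi+N,\qquad \partial\log h=-2N,\qquad N=\frac Iq-I_0. \tag{3.6}
$$

At the horizon $\partial\chi_h=2v_h\Psi_h-I_0$, so (2.6) yields $\partial\log T=I_0$. Rescaling $z$ to restore the original source, we find

$$
\left.\frac{d\log z_h}{d\varphi_h}\right|_\Lambda=n,\qquad \left.\frac{d\log T}{d\varphi_h}\right|_\Lambda=I_0-n. \tag{3.7}
$$

On the plasma branch we therefore have $n>I_0$.

It follows that $\Psi/X$ is positive on the closed interval $0\le y\le1$. This is true for small $\varphi_h$ by (2.7). At the first $\varphi_h$ for which it failed, we would have $\Psi\ge0$ and a zero of $\Psi/X$. The zero cannot be at the horizon, where $\Psi=1$. In the interior it would be a double zero, which (3.2) excludes. At the boundary it is excluded by $n>I_0=\int_0^1X\Psi\,dq>0$.

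From now on we divide $\partial$, and with it $\Psi$, $W$, $I$, $\omega$ and $N$, by $n$. We denote the rescaled $I_0$ by $J$. Then (3.7) gives

$$
J=1-3c_s^2,\qquad 0<J<1. \tag{3.8}
$$

By (3.5), $I$ decreases from $J$ to zero, and $\omega$ increases from its boundary value one. Hence

$$
\Psi>qX,\qquad N\le J\,\frac{1-q}{q}. \tag{3.9}
$$

We also need an upper bound on $X$. The function $B=I/(q^2\omega)$ equals $J$ at the boundary and $X_h^2$ at the horizon. With $\xi=qX\Psi/I>0$, eq. (3.5) gives

$$
\frac{B'}{B}=\frac{q'}{q}\left(\xi+\frac1\xi-2\right)\le0 .
$$

Thus $v(\varphi_h)^2\le J<1$. Every value taken by the scalar outside the horizon is itself the horizon value of a hotter brane on the same branch. So $v<1$ everywhere, and with (2.8) we conclude

$$
0<X<1,\qquad |V_h|<12\,e^{2\varphi_h}. \tag{3.10}
$$

Finally, the logarithmic derivative of $-h'$ is $4-X^2$, which lies between 3 and 4. Integrating from the boundary gives $-h'/4\le1-h\le-h'/3$, that is

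$$
1\le\tau\equiv\frac{w(1-h)}{h}\le\frac43,\qquad\text{and hence}\qquad 1-h\le y^3. \tag{3.11}
$$

## 4 Free energy and entropy of a heavy quark pair

To compare strings in neighboring backgrounds we must identify their radial coordinates. We choose an identification under which the energy of every string segment changes with the same sign.

Consider the variation $\delta$ that consists of the rescaled $\partial$ and a scale transformation with $\delta\log z_h=\beta$. Then

$$
\delta\log T=J-\beta,\qquad \delta\log\Lambda=\nu(1-\beta). \tag{4.1}
$$

The choice $\beta=1$ lowers the temperature at fixed source. The choice $\beta=J$ raises the source at fixed temperature. We treat all $J\le\beta\le1$ together and displace the radial points by

$$
\delta\rho=\beta(1-q). \tag{4.2}
$$

This maps the horizon to the horizon. Its effect at the cutoff is of order $\mu(1-q)=O(\varepsilon^3)$ and disappears for $\varepsilon\to0$.

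Each of the fields $Y=\varphi,\chi,h$ depends only on $\varphi_h$ and $\rho-\rho_h$, so $\delta Y=\partial Y-\beta qY'$. With (3.6) we get

$$
\delta\varphi=\psi\equiv\Psi-\beta qX,\qquad \delta\chi=X\psi+N,\qquad \delta\log h=\frac{4\beta q}{w}-2N,\qquad \delta\log d\rho=\frac{2\beta q}{w}.
$$

Here $\psi>0$ by (3.9). The two coefficients of the line element (2.9) change by

$$
\begin{aligned}
a&\equiv\delta\log d\ell=(2\gamma-X)\psi-N+\beta\left[\frac{2q}{w}-(1-q)\right],\\
b&\equiv\tfrac12\,\delta\log f=2\gamma\psi-N+\beta\left[\frac{2q}{w}-2(1-q)\right].
\end{aligned} \tag{4.3}
$$

We insert the bound (3.9) on $N$ and the identity $1-q=\frac{2q}{w}\frac{\tau q}{2(1+q)}$ to obtain

$$
\begin{aligned}
a&\ge(2\gamma-X)\psi+\frac{2q}{w}\left[\beta-\frac{\tau(\beta q+J)}{2(1+q)}\right],\\
b&\ge2\gamma\psi+\frac{2q}{w}\left[\beta-\frac{\tau(2\beta q+J)}{2(1+q)}\right].
\end{aligned} \tag{4.4}
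$$

Since $J\le\beta$ and $\tau\le4/3$, both square brackets are at least $\beta(1-q)/[3(1+q)]\ge0$. Since $X<1$, we conclude that $a>0$ and $b>0$ for every $\gamma\ge1/2$, in particular for the dilaton.

The string is a stationary point of its energy. We may therefore evaluate the change of $F_{Q\bar Q}$ at fixed $L$ on the displaced string, which gives

$$
\delta F_{Q\bar Q}=\frac{\sqrt\lambda}{2\pi}\int\left[a\left(1-\frac{f_t}{f}\right)+b\,\frac{f_t}{f}\right]d\mathcal E. \tag{4.5}
$$

Let us first take $\beta=1$, so that the left side equals $3c_s^2\,TS_{Q\bar Q}$. Near the boundary, (3.5) gives $\psi=qX(\omega-1)=O(z^\Delta)$, while $N$, $1-q$ and $1/w$ are $O(z^4)$. The integral converges for every $\Delta$. All ultraviolet divergences are thus independent of temperature, including those that minimal subtraction does not remove. For $\gamma\ge1/2$ we obtain

$$
S_{Q\bar Q}=-\frac{\partial F_{Q\bar Q}}{\partial T}>0 \tag{4.6}
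$$

for every connected string. For strings close to the boundary $L\propto z_t$, and $S_{Q\bar Q}=O(L^{\Delta-1})$. So the free energy decreases with temperature and becomes independent of it at small distances. These are the two properties used in [4] for the comparison with lattice QCD, and they hold for every potential.

Now take $\beta=J$, so that the left side of (4.5) equals $3c_s^2\,\nu\Lambda\,\partial F_{Q\bar Q}/\partial\Lambda$. Here $\psi=O(\varphi)$ near the boundary, and the integral converges for $\Delta<3$. In this range, and for $\gamma\ge1/2$,

$$
\left.\frac{\partial F_{Q\bar Q}}{\partial\Lambda}\right|_{T,L}>0. \tag{4.7}
$$

Lowering $\Lambda$ at fixed $T$ keeps us on the plasma branch, and the limit $\Lambda\to0$ is SYM. Hence

$$
F_{Q\bar Q}(L,T)>F^{\rm SYM}_{Q\bar Q}(L,T) \tag{4.8}
$$

for every string, stable or metastable, that is continuously connected to the SYM string at the same $L$ and $T$.

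The inequality also holds for the equilibrium free energies at every $L$, even if the dominant configuration jumps. Indeed, the positivity of $a$ and $b$ applies to straight strings as well. A minimizing configuration at any $\Lambda$ therefore provides a trial configuration of lower energy at slightly smaller $\Lambda$. The minimum is continuous in $\Lambda$, so it is strictly increasing.

## 5 Thermodynamics of a single heavy quark

For a straight string the same variation gives

$$
\delta F_Q=\frac{\sqrt\lambda}{2\pi}\int a\,\mu\,d\rho. \tag{5.1}
$$

The singularity of $a$ at the horizon is integrable, because $(2q/w)\,d\rho=-dq$. In SYM we have $X=N=J=0$, and for $\beta=1$ the integrand is $[(1-q)/z]'$. This reproduces $S_Q=\sqrt\lambda/2$.

For $\Delta<3$ and $\gamma\ge1/2$, the choice $\beta=J$ shows that $F_Q$ increases with $\Lambda$. Dimensional analysis gives $F_Q=T\partial_TF_Q+\nu\Lambda\partial_\Lambda F_Q$. Therefore

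$$
F_Q>-\frac{\sqrt\lambda}{2}T,\qquad U_Q=\nu\Lambda\frac{\partial F_Q}{\partial\Lambda}>0. \tag{5.2}
$$

The entropy requires a quantitative estimate. We allow any $2\le\Delta<4$ and take $\gamma\ge1$ and $\beta=1$. Dropping the positive term proportional to $\psi$ in (4.4), we have

$$
\frac{2\pi}{\sqrt\lambda}(1-J)\,TS_Q>(1-J)\,\Sigma_0+J\,\Sigma_1, \tag{5.3}
$$

where

$$
\Sigma_0=\int\mu\left[\frac{2q}{w}-(1-q)\right]d\rho,\qquad \Sigma_1=\int_0^1\mu\left(1-\frac\tau2\right)dq .
$$

We will show that $\Sigma_1>\pi T/3$ and $\Sigma_0>\pi T$.

For $\Sigma_1$ we use $\mu\ge e^{2\varphi-\chi}/z$. The logarithmic derivative of the right side is $-(1-X)^2$, so its minimum is at the horizon. By (2.6) and (3.10) this minimum equals $12\pi Te^{2\varphi_h}/|V_h|>\pi T$. With $\tau\le4/3$ we get

$$
\Sigma_1>\frac{\pi T}{3}. \tag{5.4}
$$

The integrand of $\Sigma_0$ is $e^\Theta[(1-q)/z]'$. We integrate by parts and subtract the last form of (2.6), which gives

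$$
z_h(\Sigma_0-\pi T)=\int h\,d\!\left(e^\Theta-e^\chi\right)-\int k\,de^\Theta,\qquad k=(1-h)\left[\frac1{y(1+q)}-1\right]. \tag{5.5}
$$

Both $e^\Theta$ and $e^\Theta-e^\chi$ are increasing, because $\chi'>0$ and $(\Theta-\chi)'=2X(\gamma-X)>0$.

For $y\ge2/3$, eq. (3.11) gives $q^2\ge1-y$. Since also $y^2\ge1-y$, we have $yq\ge1-y$ and thus $k\le0$. This region contributes positively to (5.5) and can be dropped.

For $y\le2/3$, eq. (3.11) gives $h\ge19/27$ and $q>5/6$. Therefore

$$
k\le\max_{y\ge0}\,y^2\left(\tfrac6{11}-y\right)=\tfrac{32}{1331}<\tfrac1{40}.
$$

Denoting values at $y=2/3$ by an asterisk, we arrive at

$$
z_h(\Sigma_0-\pi T)\ge\tfrac23\left(e^{\Theta_*}-e^{\chi_*}\right)-\tfrac1{40}\left(e^{\Theta_*}-1\right). \tag{5.6}
$$

To compare the two terms, note that $wX$ decreases with $\rho$ by (2.5). Using also $\tau\ge1$, we find

$$
\varphi=\int_{-\infty}^\rho X\,d\rho\ \ge\ wX\int_{-\infty}^\rho\frac{d\rho}{w}=-\frac{wX}{4}\log h\ \ge\ \frac{wX(1-h)}{4}\ \ge\ \frac{hX}{4}.
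$$

For $y\le2/3$ this gives $X\le6\varphi$, so $X\le1/2$ as long as $\varphi\le1/12$. Since $\gamma\ge1$ and $\Theta\le2\gamma\varphi$, it follows that

$$
\Theta_*-\chi_*=2\int_0^{\varphi_*}(\gamma-X)\,d\varphi\ \ge\ \gamma\min\left(\varphi_*,\tfrac1{12}\right)\ \ge\ \min\left(\tfrac12\Theta_*,\tfrac1{12}\right).
$$

Now $1-e^{-\Theta/2}\ge\frac12(1-e^{-\Theta})$ and $1-e^{-1/12}\ge\frac1{13}$. In either case $e^{\Theta_*}-e^{\chi_*}\ge(e^{\Theta_*}-1)/13$, and (5.6) becomes

$$
z_h(\Sigma_0-\pi T)\ge\left(\tfrac2{39}-\tfrac1{40}\right)\left(e^{\Theta_*}-1\right)>0. \tag{5.7}
$$

Inserting (5.4) and (5.7) into (5.3), we obtain

$$
S_Q>\frac{\sqrt\lambda}{2}\left[1+\frac{J}{3(1-J)}\right]=\frac{\sqrt\lambda}{2}+\frac{\sqrt\lambda}{18}\left(\frac1{c_s^2}-3\right). \tag{5.8}
$$

Since $J>0$, this proves (1.2). For example, wherever $c_s^2\le0.15$ the entropy exceeds its SYM value by more than 40%. For $\Delta<3$, combining (5.8) with the bound on $F_Q$ sharpens (5.2) to

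$$
U_Q>\frac{\sqrt\lambda\,T}{18}\left(\frac1{c_s^2}-3\right). \tag{5.9}
$$

Let us compare with the formula of [6]. In our notation and for $\gamma=1$ it reads

$$
S_Q\approx\frac{\sqrt\lambda}{2}\,\frac{12\,e^{2\varphi_h}}{|V_h|}\,\frac1{3c_s^2}. \tag{5.10}
$$

At high temperature this gives $2S_Q/\sqrt\lambda\approx1+2\varphi_h$. The full result for $\Delta<3$, derived in appendix A, is

$$
\frac{2S_Q}{\sqrt\lambda}=1+2\varphi_h\,\frac{\Gamma\!\left(\frac{3+\nu}4\right)\Gamma\!\left(\frac{3-\nu}4\right)}{\Gamma\!\left(\frac34\right)^2}+O(\varphi_h^2). \tag{5.11}
$$

At $\Delta=2$ the ratio of $\Gamma$-functions is about $2.19$. Thus (5.10) is an approximation, and (5.8) cannot be deduced from it. Our bound does confirm the conclusion of [6] that $S_Q$ diverges when $c_s\to0$.

## 6 Limits of the universal behavior

**Weaker couplings.** The condition $\gamma\ge1$ in (5.8) cannot be relaxed. For every $0\le\gamma<1$, appendix B gives a potential whose plasma branch extends to $\varphi_h=\infty$ and for which $S_Q\to0$ in that limit. Hence $S_Q\ge\sqrt\lambda/2$ holds for all potentials if and only if $\gamma\ge1$. The five-dimensional dilaton has exactly the critical coupling.

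**Einstein frame.** For $\gamma=0$ the bounds fail whatever the higher-order terms in $V$. For $2\le\Delta<7/2$ and high temperature, appendix A gives to order $\varphi_h^2$

$$
F_Q=-\frac{\sqrt\lambda}{2}T\left(1+C\varphi_h^2\right),\qquad S_Q=\frac{\sqrt\lambda}{2}\left[1-(2\nu-1)C\varphi_h^2\right],\qquad U_Q=-\sqrt\lambda\,T\,\nu C\varphi_h^2, \tag{6.1}
$$

where

$$
C=\int_0^1\left(1-2y+y^5\right)\left(\frac{dP}{dy}\right)^2dy>0. \tag{6.2}
$$

All three single-quark inequalities in (1.1) are reversed.

The Einstein-frame model of [4] prescribes the profile $P=y^2$ at all temperatures. For this profile (6.2) gives $C=-1/6$, and (6.1) reproduces the expansion of their closed formula for $S_Q$. But $y^2$ is not the regular solution (2.7) for a fixed potential. The sign found in that model is therefore a consequence of letting the potential depend on temperature.

For a pair, take $2<\Delta<7/2$, any temperature on the branch, and small $L$. Near the boundary $\chi\simeq\nu\Lambda^2z^{2\nu}/2$. To leading order this changes $F_{Q\bar Q}$ by

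$$
-\frac{\sqrt\lambda}{\pi}\int_0^{z_t}\chi\,\sqrt{1-z^4/z_t^4}\;\frac{dz}{z^2},
$$

which is negative and of order $L^{2\nu-1}$. The effect of $h$ is $O(L^3)$. So is the entropy, since (4.3) gives $a,b=O(z^4)$ for $\gamma=0$ and $\beta=1$. As $2\nu-1<3$, both $F_{Q\bar Q}$ and $U_{Q\bar Q}$ lie below their SYM values at small distances.

**Internal energy of the pair.** The bound on $U_{Q\bar Q}$ fails for the dilaton as well. We first need the SYM entropy. In AdS–Schwarzschild we may vary $T$ at fixed $f=z^{-4}-(\pi T)^4$, so that $\partial_T(1/z)=\pi y^3$. Since $d\ell=-d(1/z)$, the stationarity argument leading to (4.5) gives

$$
S^{\rm SYM}_{Q\bar Q}=3\sqrt\lambda\int_0^{y_t}y^2\sqrt{\frac{1-y^4/y_t^4}{1-y^4}}\;dy. \tag{6.3}
$$

This is smaller than $\sqrt\lambda$ and has a strictly positive derivative with respect to $y_t$. The distance $L$ grows with $y_t$ until it reaches its maximum, the screening distance $L_s$, at $y_t=y_s$ [2]. Since $dF/dL>0$, the derivative of $U^{\rm SYM}_{Q\bar Q}$ with respect to $y_t$ is strictly positive up to and including $y_s$.

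Now take $\gamma>0$, $\Delta<3$ and small $\varphi_h$. At fixed $y_t$, the quantities $LT$, $F_{Q\bar Q}/T$ and, by (4.5), $S_{Q\bar Q}$ change by $O(\varphi_h)$. To this order the only change in (2.10) is a factor $e^{-4\gamma(\varphi_t-\varphi)}<1$ multiplying $f/f_t$. So $LT$ increases by a positive multiple of $\varphi_h$.

The SYM distance is stationary at $y_s$. The deformed string that spans the SYM screening distance therefore has $y_t\le y_s-c_1\sqrt{\varphi_h}$ with $c_1>0$. This shift dominates the $O(\varphi_h)$ terms, and for small $\varphi_h$

$$
U_{Q\bar Q}(L_s)-U^{\rm SYM}_{Q\bar Q}(L_s)\le-c_2\sqrt\lambda\,T\sqrt{\varphi_h},\qquad c_2>0. \tag{6.4}
$$

The argument uses only that the warp factor is close to one and increases with $z$. It therefore also applies to the soft-wall model of [4] at sufficiently weak deformation.

Passing to equilibrium quantities does not restore the bound. Let $L_c<L_s$ be the distance at which $F_{Q\bar Q}=2F_Q$ in SYM. At this distance the first-order change of $F_{Q\bar Q}-2F_Q$ is

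$$
\frac{2\gamma\sqrt\lambda}{\pi}\left[\int_0^{z_t}\varphi\,(d\mathcal E-d\ell)-\int_{z_t}^{z_h}\varphi\,d\ell\right].
$$

Replacing $\varphi$ by $\varphi_t$ strictly increases this expression and makes it vanish, so it is negative. Slightly above $L_c$ the deformed pair is thus still bound, with $U_{Q\bar Q}=T(S^{\rm SYM}_{Q\bar Q}-\sqrt\lambda)+O(\varphi_h)<0$. The SYM pair is already unbound there and has zero internal energy.

## 7 Summary and conclusions

We have examined the five lower bounds suggested in [4] on the plasma branch of Einstein–scalar gravity with an arbitrary fixed potential. For a dilaton with positive source, four of them hold. The bound on $S_Q$ holds for all $2\le\Delta<4$ in the stronger form (5.8), and the dilaton coupling is the weakest one for which it is universal. The bounds on $F_{Q\bar Q}$, $F_Q$ and $U_Q$ hold for $\Delta<3$, which is the range in which minimal subtraction defines these quantities. The bound on $U_{Q\bar Q}$ is violated near the screening distance by every sufficiently weak deformation. Without a coupling of the scalar to the string, all five bounds fail.

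The positive results have a common origin. Under the identification (4.2), the energy of every static string segment grows when the plasma is cooled or the source is increased. This statement does not depend on the shape of the string.

Our derivation is restricted to one scalar, vanishing chemical potential and the classical Nambu–Goto action, and it does not cover phases beyond the first spinodal point. We do not claim that the coefficient $1/18$ in (5.8) is optimal. We also leave open whether the bound on $U_{Q\bar Q}$ holds for the dilaton at distances below $L_c$.

## A High-temperature expansion

Integrating the series (2.7) term by term and using Gauss's summation formula, we find

$$
\int_0^1y^jP\,dy=\frac{\Gamma\!\left(\frac{j+1+\nu}4\right)\Gamma\!\left(\frac{j+5-\nu}4\right)}{4\,\Gamma\!\left(\frac{j+5}4\right)^2}\qquad(j+\nu>-1). \tag{A.1}
$$

For $\gamma=1$ and $\nu>1$, eq. (2.9) gives to first order

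$$
F_Q=-\frac{\sqrt\lambda}{2}T\left(1-2\varphi_h\int_0^1\frac{P}{y^2}\,dy\right).
$$

Differentiating with $\varphi_h\propto T^{-\nu}$ and using (A.1) with $j=-2$ yields (5.11).

For $\gamma=0$ the leading effect comes from $d\chi=\varphi_h^2\,y\,(dP/dy)^2\,dy$. Eqs. (2.9) and (2.6) give

$$
F_Q=-\frac{\sqrt\lambda}{2\pi z_h}\left(1+C_1\varphi_h^2\right),\qquad \pi Tz_h=1+C_2\varphi_h^2,
$$

with

$$
C_1=\int_0^1(1-y)\left(\frac{dP}{dy}\right)^2dy,\qquad C_2=\int_0^1y(1-y^4)\left(\frac{dP}{dy}\right)^2dy.
$$

This leads to (6.1) with $C=C_1-C_2$. It remains to show that $C>0$.

The expression for $T$ implies $3c_s^2=1-2\nu C_2\varphi_h^2$. We compare this with the result of Hohler and Stephanov for $2<\Delta<4$, eq. (31) of [10],

$$
c_s^2=\frac13-\frac{(4-\Delta)(4-2\Delta)}{18\pi}\tan\!\left(\frac{\pi\Delta}{4}\right)\phi_h^2+\dots
$$

Using $\phi_h^2=6\varphi_h^2$ and $x\cot x\le1$, we obtain

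$$
C_2=\frac{2-\nu}{\pi}\tan\frac{\pi\nu}{4}\le\frac4{\pi^2}<0.406,
$$

which extends to $\nu=2$ by continuity. For $C_1$ we use the Cauchy–Schwarz inequality, an integration by parts, eq. (A.1) with $j=0$, and the convexity of $\log\Gamma$:

$$
C_1\ge2\left(\int_0^1(1-y)\frac{dP}{dy}\,dy\right)^2=2\left(\int_0^1P\,dy\right)^2\ge\frac{\Gamma(3/4)^4}{8\,\Gamma(5/4)^4}>0.417.
$$

Hence $C>0$ for all $1/2<\nu\le2$.

## B Slowly varying potentials

Given $0\le\gamma<1$, choose $\gamma<\bar v<1$ and $0<\sigma<\min\left(\frac14,\frac{1-\bar v^2}{3}\right)$. We take

$$
V=-12\,[\cosh(\sigma\varphi)]^{2\bar v/\sigma},\qquad v=\bar v\tanh(\sigma\varphi),\qquad 0<\frac{dv}{d\varphi}<\sigma.
$$

We first show that every $\varphi_h>0$ lies on the plasma branch. By (2.4) and (2.5),

$$
X'=\frac Kw\int_\rho^{\rho_h}\frac{dv}{d\varphi}\,wX\,d\rho,
$$

so that $0<X'<\sigma X/2$ at the horizon. Suppose that $0\le X'\le X$ on $[\rho,\rho_h]$. Then $0<X<1$ there, and $(\log wX)'\le-2-4/w\le-K(\rho)/2$. This gives the stronger estimate $0<X'\le2\sigma X$ at $\rho$, which therefore holds for all $\rho$.

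It follows that $(1-\sigma)X\le v\le X$. Thus $\varphi$ stays positive and tends to zero at the boundary. Since $X$ decays no faster than $z^{2\sigma}$, the source is positive.

Next let $\eta=\Psi/X$. By (3.3), $W=wX^2\eta'=4\int_\rho^{\rho_h}XX'\eta\,d\rho$. We have $X_h/X\le y^{-2\sigma}$, and $-w'\ge4+3w$ gives $w\ge\frac43(y^{-3}-1)$. As long as $\eta>0$, it follows that

$$
0\le\eta'\le\frac{2\eta_h}{w}\left(\frac{X_h^2}{X^2}-1\right)\le6\sigma\eta_h\,y^2 .
$$

Hence $\eta\ge(1-3\sigma)\eta_h>0$ everywhere. Normalizing $\eta$ to one at the boundary, we have $1\le\eta\le1+3y^2$ and

$$
J=\int\eta\,d(X^2)\le\frac{\bar v^2}{1-3\sigma}<1.
$$

By (3.7), $dT/d\varphi_h<0$ for all $\varphi_h$.

We can now bound the entropy from above. By (3.5), $N'=X^2\eta'\ge0$, so $N\ge0$. For $\beta=1$ we have $\psi=X(\eta-q)\le4y^2$, and (4.3) gives $a\le8y^2+(1-q)'$. Moreover $(\log\mu)'\ge-1-\bar v^2$, so $\mu\le\mu_h\,y^{-1-\bar v^2}$. Using $1-q\le y^3$, we obtain

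$$
\int a\,\mu\,d\rho\le\left(\frac8{1-\bar v^2}+3\right)\mu_h,\qquad \mu_h=\frac{12\pi T\,e^{2\gamma\varphi_h}}{|V_h|}.
$$

Since $1-J$ is bounded away from zero, (5.1) gives $S_Q\le{\rm const}\cdot e^{-2(\bar v-\gamma)\varphi_h}$. The negative terms in $a$ are likewise $O(y^2)$, so the same kind of bound holds for $|S_Q|$. Thus $S_Q\to0$ as $\varphi_h\to\infty$.
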